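\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\bo}{\beta\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\operatorname*{avg}}

\begin{document}

\title[Function spaces that remember the number of factors]{Products of $F$-spaces whose function spaces remember the number of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Banach spaces $C((\bo)^n)$, $n\geq 1$, are
pairwise nonisomorphic, and that none of them is complemented in a
previous one. This answers a question of Plebanek, Rondo\v{s} and
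Sobota. The same holds for products of arbitrary infinite compact
$F$-spaces. Metrizable factors, in contrast, are absorbed by
$C(\bo\times\bo)$.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with two problems, arising from \cite{PRS} and
\cite{AG}, about Banach spaces of continuous functions on finite
powers of $\bo$. We say that $E$ is \emph{complemented} in $F$ if
$E$ is isomorphic to a complemented subspace of $F$.

The first problem is how much room there is in $C(\bo\times\bo)$.
The space $C(\bo)=\ell_\infty$ is a Grothendieck space, that is,
weak$^\ast$ null sequences in its dual are weakly null. In
particular $c_0$ is not complemented in it. This changes with a
second factor \cite{Cembranos,Freniche}:

\begin{thm}[Cembranos, Freniche]\label{CF}
If $X_0$ and $X_1$ are infinite compact spaces, then $c_0$ is
complemented in $C(X_0\times X_1)$.
\end{thm}

Thus $C(\bo)$ and $C(\bo\times\bo)$ are not isomorphic, but the
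argument does not distinguish the square from the cube. The square
is in fact very rich. Candido \cite{Candido} found a complemented
copy of $c_0(\ell_\infty)$ in $C(\bo\times\bo)$, and Plebanek,
Rondo\v{s} and Sobota \cite{PRS} found complemented copies of
$C([0,1]^\mathfrak{c})$ and of every separable $C(K)$ space. They
asked the following \cite[Problem 4.1]{PRS}:

\begin{prob}[Plebanek, Rondo\v{s}, Sobota]\label{problem}
Is $C(X)$ complemented in $C(\bo\times\bo)$ for every separable
compact space $X$?
\end{prob}

The answer is negative, and $X=(\bo)^3$ is a counterexample. Recall
that a compact space is an \emph{$F$-space} if disjoint cozero sets
have disjoint closures. Examples are $\bo$,
$\omega^\ast=\bo\setminus\omega$ and all extremally disconnected
compact spaces. If $X$ is a compact $F$-space, then $C(X)$ is a
Grothendieck space \cite{Seever}.

\begin{thm}\label{main}
Let $n\geq 1$, let $X_0,\ldots,X_n$ be infinite compact $F$-spaces,
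and let $K_1,\ldots,K_n$ be compact spaces such that every $C(K_j)$
is a Grothendieck space. Then $C(X_0\times\cdots\times X_n)$ is not
complemented in $C(2^\kappa\times K_1\times\cdots\times K_n)$ for
any cardinal $\kappa\geq 0$.
\end{thm}

\begin{cor}\label{powers}
Let $X$ and $Y$ be products of $m$ and $n$ infinite compact
$F$-spaces, respectively. If $C(X)$ and $C(Y)$ are isomorphic, then
$m=n$. In particular the spaces $C((\bo)^n)$, which are the
injective tensor powers of $\ell_\infty$, are pairwise
nonisomorphic, and so are the spaces $C((\omega^\ast)^n)$.
\end{cor}

Proof: Suppose that $m>n$. A product $X'$ of $n+1$ of the factors
of $X$ is a retract of $X$, so $C(X')$ is complemented in $C(Y)$.
This contradicts Theorem~\ref{main} with $\kappa=0$.$\qed$

\medskip

The topological counterpart of this corollary, that distinct finite
powers of $\bo$ or of $\omega^\ast$ are not homeomorphic, is due to
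van Douwen \cite{vanDouwen}; see also Farah \cite{Farah}. For Banach
spaces, the number of factors has been recovered for some other
classes of compacta, notably certain nonmetrizable compact lines
\cite{Michalak,Korpalski}. For $F$-spaces, the only case of
Theorem~\ref{main} that we know to be in the literature is $n=1$,
$\kappa=0$, which follows from Theorem~\ref{CF}.

The second problem concerns metrizable factors. Alspach and Galego
\cite{AG} proved this cancellation law:

\begin{thm}[Alspach, Galego]\label{AGthm}
Let $E$ be a nonzero Banach space with no copy of $c_0$, and let $M$
and $M'$ be infinite metrizable compact spaces. Then
$C(\bo\times M,E)$ and $C(\bo\times M',E)$ are isomorphic if and
only if $C(M)$ and $C(M')$ are.
\end{thm}

This leaves out $E=\ell_\infty$, that is, the spaces
$C(\bo\times\bo\times M)$; compare the questions in
\cite[Section 6]{AG}. We show that in this case the metrizable
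factor leaves no trace.

\begin{thm}\label{absorption}
If $n\geq 2$ and $M$ is a nonempty metrizable compact space, then
$C((\bo)^n\times M)$ is isomorphic to $C((\bo)^n)$.
\end{thm}

The three results together give a complete classification.

\begin{cor}
Let $m,n\geq 1$, and let $M$ and $M'$ be infinite metrizable compact
spaces. Then $C((\bo)^m\times M)$ and $C((\bo)^n\times M')$ are
isomorphic if and only if either $m=n\geq 2$, or $m=n=1$ and $C(M)$
is isomorphic to $C(M')$.
\end{cor}

Proof: By Milutin's theorem \cite{Pelczynski68}, $C(M')$ is
complemented in $C(2^\omega)$. So an isomorphism with $m>n$ would
make $C((\bo)^{n+1})$ complemented in $C(2^\omega\times(\bo)^n)$,
against Theorem~\ref{main}. For $m=n$ apply Theorems~\ref{AGthm}
and~\ref{absorption}.$\qed$

\medskip

The plan of the proof of Theorem~\ref{main} comes from
Avil\'{e}s~\cite{Aviles}, who showed that certain products of $n$
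compact spaces do not map onto products of $n+1$ nonseparable ones.
He considers $n+1$ uncountable, essentially disjoint families of
open sets, and reduces them to families of boxes. After refinement,
each family owes its disjointness to a single coordinate. Two of the
families then share a coordinate, and this is more than one factor
can support. The spaces $(\bo)^n$ are separable and map onto each
other, so the invariants of \cite{Aviles} do not distinguish them,
but each of the three steps has a linear version. The reduction to
boxes is Proposition~\ref{baire}, the assignment of coordinates is
Proposition~\ref{coordinates}, and the obstruction inside one factor
comes from the two lemmas of the next section.

\section{Weak$^\ast$ null sequences on products}

Compact spaces are Hausdorff, scalars are real, and measures are
finite Radon measures. Products of measures are Radon products. If
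$\sigma$ is a measure on a product of compact spaces, then $\sigma^j$
is its image under the projection $\pi_j$ onto the $j$-th factor. We
write $[N]=\{1,\ldots,N\}$, and $\avg_\alpha$ stands for the
arithmetic mean over $\alpha=(\alpha_0,\ldots,\alpha_n)\in[N]^{n+1}$.

We shall use without mention that $C(X\times Y)$ is the injective
tensor product of $C(X)$ and $C(Y)$, and that this tensor product
preserves isomorphisms and complemented subspaces.

When $N$ is a power of $2$, let $h_N:[N]^2\To\{-1,1\}$ be a Hadamard
matrix. Its rows are orthogonal, so
\begin{equation}\label{hadamard}
\Big|\sum_{a,b\in[N]}h_N(a,b)u_av_b\Big|\leq \sqrt{N}\,\|u\|_2\|v\|_2
\qquad (u,v\in\mathbb{R}^N).
\end{equation}
Finitely supported measures built from sign matrices were used in
\cite{KMSZ,KSZ} to strengthen Theorem~\ref{CF}. Our first lemma is a
variant of that construction.

\begin{lem}\label{null}
Let $X=X_0\times\cdots\times X_n$ be a product of compact spaces,
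and fix two different indices $i,i'\leq n$. For each $N$ in an
infinite set of powers of $2$, choose points $z^l_N(a)\in X_l$ for
$l\leq n$ and $a\in[N]$. Then the measures
$$\tau_N=\avg_\alpha\ h_N(\alpha_i,\alpha_{i'})\,
\delta_{(z^0_N(\alpha_0),\ldots,z^n_N(\alpha_n))}$$
form a weak$^\ast$ null sequence.
\end{lem}

Proof: We have $\|\tau_N\|\leq 1$, and (\ref{hadamard}) gives
$|\tau_N(f_0\otimes\cdots\otimes f_n)|\leq N^{-1/2}\prod_l\|f_l\|$.
The functions $f_0\otimes\cdots\otimes f_n$ span a dense subspace of
$C(X)$.$\qed$

\begin{lem}\label{multiply}
Let $Y$ be a finite product of compact spaces, and let $Y_j$ be a
factor such that $C(Y_j)$ is a Grothendieck space. Let $(\tau_k)$ be
a weak$^\ast$ null sequence of measures on $Y$, and let $\mu$ be a
positive measure on $Y_j$ with $|\tau_k|^j\ll\mu$ for all $k$. If
$(u_k)$ is a uniformly bounded sequence of Borel functions on $Y_j$
that converges in $L_1(\mu)$ to a constant, then the sequence of
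measures $(u_k\circ\pi_j)\,\tau_k$ is weak$^\ast$ null.
\end{lem}

Proof: We may assume that the constant is $0$. Fix $f\in C(Y)$. The
marginals $\eta_k=(f\tau_k)^j$ form a weak$^\ast$ null sequence in
$C(Y_j)^\ast$, which is therefore weakly null. It lies in the closed
subspace $L_1(\mu)$, so it is uniformly integrable by the
Dunford--Pettis theorem. Since $(u_k)$ is bounded and tends to $0$
in $\mu$-measure,
$$\int f\,(u_k\circ\pi_j)\,d\tau_k=\int u_k\,d\eta_k\To 0.\qed$$

Multiplication by bounded functions preserves the hypothesis of
absolute continuity, so the lemma can be applied to several factors
in succession.

\section{Families of boxes}

In this section and the next, $n\geq 1$ and
$K=K_0\times K_1\times\cdots\times K_n$, where $K_0=2^\kappa$ and
$K_1,\ldots,K_n$ are compact spaces. The Haar probability of $K_0$
is called $\lambda_0$.

\begin{defn}
Take the partition of $K_0$ into the cylinders determined by some
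set of at most $r$ coordinates and, for $j=1,\ldots,n$, a partition
of $K_j$ into at most $2^r$ Borel sets. The resulting partition of
$K$ into boxes $U_0\times\cdots\times U_n$ is called an
\emph{$r$-partition}. We denote by $\mathcal{S}(r,\eps)$ the set of
all $f\in C(K)$ that have oscillation at most $\eps$ on every box of
some $r$-partition.
\end{defn}

By the Stone--Weierstrass theorem,
$C(K)=\bigcup_r\mathcal{S}(r,\eps)$ for every $\eps>0$. Taking common
refinements, we get
\begin{equation}\label{sum}
\mathcal{S}(r,\eps)\pm\mathcal{S}(r',\eps')\subset
\mathcal{S}(r+r',\eps+\eps').
\end{equation}

The next lemma rests on the fact that a box of small product measure
has a side of small measure. It takes the place of the lemma on
Knaster-disjoint families of rectangles in \cite{Aviles}.

\begin{lem}\label{boxes}
Let $\lambda_j$ be a positive measure on $K_j$ for $j=1,\ldots,n$,
and let $\lambda=\lambda_0\times\lambda_1\times\cdots\times\lambda_n$.
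Let $\rho$ be a positive measure on $K$ with $\|\rho\|\leq 1$ and
$\rho^j\leq R\lambda_j$ for $j=1,\ldots,n$. If $g\in C(K)$ belongs
to the closure of $\mathcal{S}(r,\eps)$ in $L_1(\rho+\lambda)$, then
$$\int|g|\,d\rho\leq 2\eps+2^{r(n+2)}R\,\|g\|_\infty
\Big(\frac{1}{\eps}\int|g|\,d\lambda\Big)^{1/n}.$$
\end{lem}

Proof: Take $f\in\mathcal{S}(r,\eps)$ and an $r$-partition that
witnesses this. Call a box $U=U_0\times\cdots\times U_n$ of the
partition high if $|f|>2\eps$ at some point of $U$. On a high box
$|f|>\eps$ everywhere, so $\eps\lambda(U)\leq\int|f|\,d\lambda$.
Since $\lambda_0(U_0)\geq 2^{-r}$, we obtain
$$\rho(U)^n\leq\prod_{j=1}^n\rho^j(U_j)\leq
R^n\prod_{j=1}^n\lambda_j(U_j)\leq 2^rR^n\lambda(U)\leq
\frac{2^rR^n}{\eps}\int|f|\,d\lambda.$$
There are at most $2^{r(n+1)}$ high boxes, and outside them
$|g|\leq 2\eps+|g-f|$. Hence
$$\int|g|\,d\rho\leq 2\eps+\int|g-f|\,d\rho+2^{r(n+2)}R\,\|g\|_\infty
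\Big(\frac{1}{\eps}\int|f|\,d\lambda\Big)^{1/n}.$$
Now let $f$ tend to $g$ in $L_1(\rho+\lambda)$.$\qed$

\medskip

For a probability $\sigma$ on $K$, we put
$\widehat{\sigma}=\sigma+\lambda_0\times\sigma^1\times\cdots\times\sigma^n$.

\begin{defn}\label{array}
Let $\sigma$ be a probability on $K$. An \emph{$\eps$-array over
$\sigma$} is a family $(g_m,\sigma_m)$, indexed by
$m\in\omega^{n+1}$, of functions $g_m\in C(K)$ and positive measures
$\sigma_m$ on $K$ such that:
\begin{itemize}
\item[(A1)] $\|\sigma_m\|\leq 1$, and each $\sigma_m$ is bounded by
some multiple of $\sigma$;
\item[(A2)] there is a constant $C$ with $\sum_m|g_m(y)|\leq C$ for
all $y\in K$;
\item[(A3)] there is $r$ such that every $g_m$ belongs to the
closure of $\mathcal{S}(r,\eps)$ in $L_1(\widehat{\sigma})$.
\end{itemize}
\end{defn}

Each of the $n+1$ directions of an array behaves like a disjoint
family of boxes. We now show that, on suitable large finite
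subarrays, each of the indices $m_0,\ldots,m_n$ can be read from a
single coordinate of a typical point. In the statement, $d_{ij}$ is
the guess that the factor $K_j$ makes about the $i$-th index, and
the value $0$ means that no guess is made. So $U$ is the set where
some index is guessed by no factor, and $B_\alpha$ is the set where
some guess is wrong.

\begin{prop}\label{coordinates}
Let $\eps=\frac{1}{12(n+1)}$, let $(g_m,\sigma_m)$ be an
$\eps$-array over $\sigma$, and let $N\geq 64n^2(n+1)^2$. Then there
are integers $N\leq t_i(1)<\cdots<t_i(N)$ and Borel maps
$d_{ij}:K_j\To\{0,1,\ldots,N\}$, for $0\leq i\leq n$ and
$1\leq j\leq n$, with the following properties. For
$\alpha\in[N]^{n+1}$ put
\begin{align*}
m(\alpha)&=(t_0(\alpha_0),\ldots,t_n(\alpha_n)),\qquad
F=\textstyle\sum_{\beta\in[N]^{n+1}}g_{m(\beta)},\\
U&=\{y\in K:\ \exists i\ \forall j\ \ d_{ij}(y_j)=0\},\\
B_\alpha&=\{y\in K:\ \exists i\ \exists j\ \
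d_{ij}(y_j)\notin\{0,\alpha_i\}\}.
\end{align*}
Then:
\begin{enumerate}
\item $\sigma^j\{d_{ij}\neq 0\}\leq 1/N$ for all $i$ and $j$;
\item $\avg_\alpha\sigma_{m(\alpha)}(B_\alpha)\leq 1/\sqrt{N}$;
\item $\avg_\alpha\int_U|F|\,d\sigma_{m(\alpha)}\leq 1/2$.
\end{enumerate}
\end{prop}

Proof: Let $C\geq 1$ and $r$ be as in Definition~\ref{array}. Put
$R=N^{n+2}$, and take an integer $H\geq 8CN^{n+1}$ so large that
\begin{equation}\label{choiceH}
2^{r(n+2)}R\,C\Big(\frac{2^nC}{\eps H}\Big)^{1/n}\leq\eps.
\end{equation}
Split $\omega$ into the intervals $I_a=[aH,(a+1)H)$, $a\in\omega$.
An \emph{$i$-line} is a set of $H$ points of $\omega^{n+1}$ that
agree outside the coordinate $i$, and whose $i$-th coordinates fill
one of these intervals. Each $m$ lies on exactly one $i$-line
$L_i(m)$.

For $j=1,\ldots,n$ let $\varphi_m^j:K_j\To[0,\infty)$ be a Borel
density of $\sigma_m^j$ with respect to $\sigma^j$. We define
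\begin{align*}
Z_{ij}(m)&=\Big\{z\in K_j:\ \varphi_m^j(z)>
R\Big(1+\frac{1}{H}\sum_{m'\in L_i(m)}\varphi_{m'}^j(z)\Big)\Big\},\\
W_i(m)&=\{y\in K:\ y_j\notin Z_{ij}(m)\text{ for all }j=1,\ldots,n\}.
\end{align*}
Markov's inequality, applied first on $K_j$ and then on a line,
gives two facts:
\begin{itemize}
\item[(a)] $\sigma^j(Z_{ij}(m))\leq 1/R$.
\item[(b)] If $L$ is an $i$-line and $z\in K_j$, then
$z\in Z_{ij}(m)$ for at most $H/R$ points $m\in L$.
\end{itemize}

\emph{Claim 1}: For every $i$-line $L$, we have
$\frac{1}{H}\sum_{m\in L}\int_{W_i(m)}|g_m|\,d\sigma_m\leq 3\eps$.

Proof of the claim: For $j\geq 1$ let
$\lambda_j=\sigma^j+\frac{1}{H}\sum_{m\in L}\sigma_m^j$, and let
$\lambda=\lambda_0\times\cdots\times\lambda_n$. Then
$\|\lambda\|\leq 2^n$, so
$\sum_{m\in L}\int|g_m|\,d\lambda\leq 2^nC$ by (A2). For $m\in L$,
let $\rho_m$ be the restriction of $\sigma_m$ to $W_i(m)$. Its
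marginal $\rho_m^j$ is at most the restriction of $\sigma_m^j$ to
$K_j\setminus Z_{ij}(m)$, hence $\rho_m^j\leq R\lambda_j$. By (A1),
$\rho_m+\lambda$ is bounded by a multiple of $\widehat{\sigma}$. So
(A3) allows us to apply Lemma~\ref{boxes} to $g_m$ and $\rho_m$. We
average over $m\in L$, using the concavity of $s\mapsto s^{1/n}$,
and the claim follows from (\ref{choiceH}).

\smallskip

Now choose $t_i(a)\in I_a$, for $0\leq i\leq n$ and $a\in[N]$,
uniformly and independently at random. We write $\mathbb{E}$ for the
expectation. For $z\in K_j$, let $d_{ij}(z)$ be the least $a\in[N]$
such that $z\in Z_{ij}(m(\beta))$ for some $\beta\in[N]^{n+1}$ with
$\beta_i=a$, and let $d_{ij}(z)=0$ if there is no such $a$. By (a),
condition (1) holds for every outcome.

\emph{Claim 2}: If $\alpha_i\neq\beta_i$ and $1\leq j\leq n$, then
$$\mathbb{E}\ \sigma^j_{m(\alpha)}\big(Z_{ij}(m(\beta))\big)\leq\frac{1}{R},
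\qquad
\mathbb{E}\int|g_{m(\beta)}|\,d\sigma_{m(\alpha)}\leq\frac{C}{H}.$$

Proof of the claim: Condition on all the random choices except
$t_i(\beta_i)$. Then $m(\alpha)$ is fixed, while $m(\beta)$ is
uniformly distributed on an $i$-line. The two inequalities follow by
integrating (b) and (A2) against $\sigma^j_{m(\alpha)}$ and
$\sigma_{m(\alpha)}$, respectively.

\smallskip

Fix $\alpha$. If $y\in B_\alpha$, then $y_j\in Z_{ij}(m(\beta))$ for
some $i$, $j$ and $\beta$ with $\beta_i\neq\alpha_i$. So by Claim 2,
$$\mathbb{E}\ \sigma_{m(\alpha)}(B_\alpha)\leq
\frac{n(n+1)N^{n+1}}{R}=\frac{n(n+1)}{N}\leq\frac{1}{8\sqrt{N}}.$$
Next, $U\subset\bigcup_iW_i(m(\alpha))$ and
$|F|\leq|g_{m(\alpha)}|+\sum_{\beta\neq\alpha}|g_{m(\beta)}|$. The
point $m(\alpha)$ is uniformly distributed on
$I_{\alpha_0}\times\cdots\times I_{\alpha_n}$, which is a union of
$i$-lines for every $i$. So by Claims 1 and 2,
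$$\mathbb{E}\int_U|F|\,d\sigma_{m(\alpha)}\leq
3(n+1)\eps+\frac{CN^{n+1}}{H}\leq\frac{3}{8}.$$
Therefore some outcome satisfies
$$\avg_\alpha\Big(\sqrt{N}\,\sigma_{m(\alpha)}(B_\alpha)+
\int_U|F|\,d\sigma_{m(\alpha)}\Big)\leq\frac{1}{2},$$
and this gives (2) and (3).$\qed$

\section{Products of $F$-spaces}

We start with a standard use of almost disjoint families.

\begin{lem}\label{subsums}
Let $X$ be a compact $F$-space and $\theta$ a positive measure on
$X$. Let $V_a$, $a\in\omega$, be pairwise disjoint open sets, and
let $x_a\in V_a$. Then there are an infinite set
$\Gamma\subset\omega$ and continuous functions
$e_a,f_A:X\To[0,1]$, for $a\in\Gamma$ and $A\subset\Gamma$, such
that $e_a(x_a)=1$, $e_a$ vanishes outside $V_a$, and
$f_A=\sum_{a\in A}e_a$ holds $\theta$-almost everywhere.
\end{lem}

Proof: Adding $\sum_a2^{-a}\delta_{x_a}$ to $\theta$, we may assume
that the support $Y$ of $\theta$ contains all the points $x_a$. Being
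closed in $X$, the space $Y$ is an $F$-space. It satisfies the
countable chain condition, so each of its open sets has a dense
cozero subset. Hence disjoint open subsets of $Y$ have disjoint
closures, that is, $Y$ is extremally disconnected.

Choose clopen subsets $D_a$ of $Y$ with $x_a\in D_a\subset V_a$. By
Urysohn's lemma there is a continuous $e_a:X\To[0,1]$ that equals
$1$ on $D_a$ and $0$ on $(Y\setminus D_a)\cup(X\setminus V_a)$. For
$A\subset\omega$, the closure $D_A$ of $\bigcup_{a\in A}D_a$ is
clopen in $Y$. Let $f_A:X\To[0,1]$ be a continuous extension of its
characteristic function, and let
$D_A^\ast=D_A\setminus\bigcup_{a\in A}D_a$.

If $A\cap A'$ is finite, then $D_A^\ast\subset D_{A\setminus A'}$
and $D_{A'}^\ast\subset D_{A'\setminus A}$ are disjoint. So an
uncountable almost disjoint family of infinite subsets of $\omega$
has a member $\Gamma$ with $\theta(D_\Gamma^\ast)=0$. For
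$A\subset\Gamma$ we have $D_A^\ast\subset D_\Gamma^\ast$, and
$f_A=\sum_{a\in A}e_a$ on $Y\setminus D_A^\ast$.$\qed$

\medskip

From now on $X_0,\ldots,X_n$ are infinite compact $F$-spaces and
$X=X_0\times\cdots\times X_n$. In each $X_i$ we fix pairwise
disjoint open sets $V^i_a$ and points $x^i_a\in V^i_a$,
$a\in\omega$. For $m\in\omega^{n+1}$ we put
$x_m=(x^0_{m_0},\ldots,x^n_{m_n})$.

\begin{prop}\label{baire}
Let $T:C(X)\To C(K)$ be a bounded operator, $\Lambda$ a positive
measure on $K$, and $\eps>0$. Then there are $r\in\omega$, infinite
sets $\Gamma_i\subset\omega$, and continuous functions
$e^i_a:X_i\To[0,1]$, for $i\leq n$ and $a\in\Gamma_i$, such that:
\begin{enumerate}
\item $e^i_a(x^i_a)=1$ and $e^i_a$ vanishes outside $V^i_a$;
\item for every $m\in\Gamma_0\times\cdots\times\Gamma_n$, the
function $T(e^0_{m_0}\otimes\cdots\otimes e^n_{m_n})$ belongs to the
closure of $\mathcal{S}(r,\eps)$ in $L_1(\Lambda)$.
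\end{enumerate}
\end{prop}

Proof: The canonical map $C(K)\To L_1(\Lambda)$ is absolutely
summing, hence so is its composition with $T$. By Pietsch's
domination theorem \cite[Chapter 2]{DJT}, there is a positive
measure $\theta$ on $X$ such that
\begin{equation}\label{pietsch}
\int|Tf|\,d\Lambda\leq\int|f|\,d\theta\qquad(f\in C(X)).
\end{equation}
Apply Lemma~\ref{subsums} to each $X_i$ and the marginal $\theta^i$,
obtaining $\Gamma'_i$, $e^i_a$ and $f^i_A$. We have
$$\int|f^i_A-f^i_{A'}|\,d\theta^i=
\sum_{a\in A\triangle A'}\int e^i_a\,d\theta^i,
\qquad\sum_{a\in\Gamma'_i}\int e^i_a\,d\theta^i<\infty.$$
So $A\mapsto f^i_A$ is continuous from the Cantor set
$2^{\Gamma'_i}$ into $L_1(\theta^i)$. By (\ref{pietsch}), the map
$$\Phi:2^{\Gamma'_0}\times\cdots\times 2^{\Gamma'_n}\To L_1(\Lambda),
\qquad
\Phi(A_0,\ldots,A_n)=T(f^0_{A_0}\otimes\cdots\otimes f^n_{A_n}),$$
is continuous as well.

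Let $\mathcal{T}_s$ be the closure of
$\mathcal{S}(s,2^{-n-1}\eps)$ in $L_1(\Lambda)$. The closed sets
$\Phi^{-1}(\mathcal{T}_s)$, $s\in\omega$, cover the domain of
$\Phi$, so by Baire's theorem one of them has nonempty interior.
That is, there are $s,p\in\omega$ and sets
$E_i\subset\Gamma'_i\cap[0,p)$ such that
$\Phi(A_0,\ldots,A_n)\in\mathcal{T}_s$ whenever
$A_i\cap[0,p)=E_i$ for all $i$. Put
$\Gamma_i=\Gamma'_i\setminus[0,p)$. For
$m\in\Gamma_0\times\cdots\times\Gamma_n$,
$$e^0_{m_0}\otimes\cdots\otimes e^n_{m_n}=
\bigotimes_{i=0}^n\big(f^i_{E_i\cup\{m_i\}}-f^i_{E_i}\big)
\qquad\theta\text{-almost everywhere}.$$
Expanding the product and using (\ref{pietsch}), we see that
$T(e^0_{m_0}\otimes\cdots\otimes e^n_{m_n})$ is equal in
$L_1(\Lambda)$ to a signed sum of $2^{n+1}$ elements of
$\mathcal{T}_s$. By (\ref{sum}), we can take $r=2^{n+1}s$.$\qed$

\medskip

Proof of Theorem~\ref{main}: Suppose that $T:C(X)\To C(K)$ and
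$P:C(K)\To C(X)$ are bounded operators such that $PT$ is the
identity. We may assume that $\|P\|=1$, and we put $C=\|T\|$.

\emph{Step 1: An array.} Let $\nu_m=P^\ast\delta_{x_m}$ and
$\sigma_m=|\nu_m|$. Then $0<\|\sigma_m\|\leq 1$. Choose numbers
$c_m>0$ such that $\sigma=\sum_mc_m\sigma_m$ is a probability, and
apply Proposition~\ref{baire} with $\Lambda=\widehat{\sigma}$ and
$\eps=\frac{1}{12(n+1)}$. We keep the measure $\sigma$, discard the
indices outside the sets $\Gamma_i$, and renumber so that
$\Gamma_i=\omega$. Let
$$e_m=e^0_{m_0}\otimes\cdots\otimes e^n_{m_n},\qquad g_m=Te_m.$$
The functions $e_m$ have norm one and disjoint cozero sets. So every
finite sum $\sum\pm g_m$ has norm at most $C$, which gives
$\sum_m|g_m|\leq C$. Hence $(g_m,\sigma_m)$ is an $\eps$-array over
$\sigma$. Moreover, $\nu_m(g_{m'})=e_{m'}(x_m)$ equals $1$ if $m=m'$
and $0$ otherwise.

For every large enough power $N$ of $2$, we take the objects given
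by Proposition~\ref{coordinates}. They all depend on $N$, although
we display this only when needed. Notice that $\|F_N\|\leq C$, that
$\nu_{m(\alpha)}(F_N)=1$ for every $\alpha$, and that
$$F_N=T(w^0_N\otimes\cdots\otimes w^n_N),\qquad\text{where }
w^i_N=\sum_{a\in[N]}e^i_{t_i(a)}.$$
We have $0\leq w^i_N\leq 1$. Since $t_i(a)\geq N$, the functions
$w^i_N$ tend to $0$ pointwise as $N\to\infty$.

\emph{Step 2: Two directions share a factor.} For
$J\subset\{0,\ldots,n\}$ and $1\leq j\leq n$, let
$$Y_j(J)=\big\{z\in K_j:\ \{i:d_{ij}(z)\neq 0\}=J\big\}.$$
The boxes $K_0\times Y_1(J_1)\times\cdots\times Y_n(J_n)$ form a
partition of $K$ into at most $2^{n(n+1)}$ sets. The set
$K\setminus U$ is the union of those boxes for which
\begin{equation}\label{cover}
J_1\cup\cdots\cup J_n=\{0,\ldots,n\}.
\end{equation}
By condition (3) of Proposition~\ref{coordinates},
$\avg_\alpha\int_{K\setminus U}F_N\,d\nu_{m(\alpha)}\geq 1/2$.
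Therefore there is a tuple $(J_1,\ldots,J_n)$ satisfying
(\ref{cover}) whose box $Y_N$ satisfies
\begin{equation}\label{large}
\avg_\alpha\int_{Y_N}F_N\,d\nu_{m(\alpha)}\geq\delta:=2^{-n(n+1)-1}.
\end{equation}
We restrict $N$ to an infinite set on which this tuple is constant.
In (\ref{cover}), $n$ sets cover $n+1$ points, so one of the sets,
say $J_k$, contains two different indices $i$ and $i'$.

\emph{Step 3: The contradiction.} For $j\neq k$, $1\leq j\leq n$,
let $u^j_N$ be the characteristic function of $Y_j(J_j)$. On $K_k$
we define
$$u^k_N(z)=\begin{cases}
h_N\big(d_{ik}(z),d_{i'k}(z)\big)&\text{if }z\in Y_k(J_k),\\
0&\text{otherwise}.\end{cases}$$
By condition (1) of Proposition~\ref{coordinates},
$\sigma^j(K_j\setminus Y_j(\emptyset))\leq(n+1)/N$. So each sequence
$(u^j_N)_N$ converges in $L_1(\sigma^j)$ to a constant, which is $1$
if $J_j=\emptyset$ and $0$ otherwise. Put
$u_N(y)=\prod_{j=1}^nu^j_N(y_j)$ for $y\in K$, and
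$$\tau_N=\avg_\alpha\ h_N(\alpha_i,\alpha_{i'})\,\delta_{x_{m(\alpha)}},
\qquad\eta_N=u_N\cdot P^\ast\tau_N.$$

By Lemma~\ref{null}, $(\tau_N)$ is weak$^\ast$ null, and hence so is
$(P^\ast\tau_N)$. Also $|P^\ast\tau_N|\ll\sigma$. Applying
Lemma~\ref{multiply} to the factors $K_1,\ldots,K_n$ in turn, we
find that $(\eta_N)$ is weak$^\ast$ null. Then $(T^\ast\eta_N)$ is a
weak$^\ast$ null sequence of measures on $X$. Each $C(X_l)$ is a
Grothendieck space and, by dominated convergence, $w^l_N\to 0$ in
$L_1(\mu_l)$ for $\mu_l=\sum_N2^{-N}|T^\ast\eta_N|^l$. So we can
apply Lemma~\ref{multiply} to the factors $X_0,\ldots,X_n$ in turn.
Evaluating the resulting measures at the constant function $1$, we
get
\begin{equation}\label{small}
\eta_N(F_N)=(T^\ast\eta_N)(w^0_N\otimes\cdots\otimes w^n_N)\To 0.
\end{equation}

On the other hand, if $y\in Y_N\setminus B_\alpha$, then
$d_{ik}(y_k)=\alpha_i$ and $d_{i'k}(y_k)=\alpha_{i'}$. Thus the
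function $h_N(\alpha_i,\alpha_{i'})\,u_N$, which is bounded by $1$,
coincides outside $B_\alpha$ with the characteristic function of
$Y_N$. By (\ref{large}) and condition (2) of
Proposition~\ref{coordinates},
\begin{align*}
\eta_N(F_N)&=\avg_\alpha\int h_N(\alpha_i,\alpha_{i'})\,u_NF_N\,d\nu_{m(\alpha)}\\
&\geq\avg_\alpha\int_{Y_N}F_N\,d\nu_{m(\alpha)}
-2C\avg_\alpha\sigma_{m(\alpha)}(B_\alpha)
\ \geq\ \delta-\frac{2C}{\sqrt{N}}.
\end{align*}
This contradicts (\ref{small}).$\qed$

\section{Metrizable factors}

Let $\Delta=\{-1,1\}^{\mathbb{N}}$, where
$\mathbb{N}=\{1,2,\ldots\}$. In \cite{PRS}, a complemented copy of
$C(\Delta)$ in $C(\bo\times\bo)$ is obtained by averaging over the
translates of the diagonal of a compact group. We also average over
the fibers of a map of two variables, but we use Riesz products of
Hadamard matrices. These define compact operators on $L_2$, which is
what allows us to keep both copies of $\bo$.

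\begin{prop}\label{riesz}
The space $C(\bo\times\bo\times\Delta)$ is complemented in
$C(\bo\times\bo)$.
\end{prop}

Proof: Let $\Omega_k=[4^k]\times\{-1,1\}$ and
$\Omega=\prod_{k\geq 1}\Omega_k$, and let $p$ be the product of the
uniform probabilities. For $s,t\in\Omega$ with $s_k=(a,\xi)$ and
$t_k=(b,\zeta)$, put $r_k(s,t)=\xi\zeta\,h_{4^k}(a,b)$. The $r_k$ are
independent symmetric signs with respect to $p\times p$. Hence the
products $r_S=\prod_{k\in S}r_k$, for $S\subset\mathbb{N}$ finite,
are orthonormal. Each $r_S$ is a finite sum of products of a
function of $s$ and a function of $t$. The integral operator on
$L_2(p)$ with kernel $r_S$ is a tensor product of one operator for
each $k\in S$ and an expectation. By (\ref{hadamard}), its norm is
at most $\gamma_S=\prod_{k\in S}2^{-k}$. Observe that
$\sum_S\gamma_S=\prod_k(1+2^{-k})<\infty$.

Let $E=L_\infty(\omega\times\Omega)$, for the product of the
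counting measure and $p$. Then $E$ is isomorphic to $\ell_\infty$
\cite{Pelczynski58}, so the injective tensor square $G$ of $E$ is
isomorphic to $C(\bo\times\bo)$. We identify $G$ with the closed
span, in the essential supremum norm, of the functions
$u(a,s)v(b,t)$ with $u,v\in E$.

For $z\in\Delta$ write $z_S=\prod_{k\in S}z_k$. The functions
$u(a)v(b)z_S$, with $u,v\in\ell_\infty$, span a dense subspace of
$C(\bo\times\bo\times\Delta)$. So the formula
$$(Tf)(a,s,b,t)=f\big(a,b,(r_k(s,t))_k\big)$$
defines an operator $T:C(\bo\times\bo\times\Delta)\To G$ of norm at
most one. For $g\in G$, $l\in\mathbb{N}$, $a,b\in\omega$ and
$z\in\Delta$, let
\begin{align*}
(P_lg)(a,b,z)&=\iint g(a,s,b,t)\prod_{k=1}^l\big(1+z_kr_k(s,t)\big)\,dp(s)\,dp(t)\\
&=\sum_{S\subset[l]}z_S\iint g(a,s,b,t)\,r_S(s,t)\,dp(s)\,dp(t).
\end{align*}
The product in the first line is a probability density, so
$|P_lg|\leq\|g\|$. If $g=u\otimes v$, then the term indexed by $S$
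in the second line belongs to the algebraic tensor product
$\ell_\infty\otimes\ell_\infty\otimes C(\Delta)$, and its norm is at
most $\gamma_S\|u\|\|v\|$. It follows that the $P_l$ are
contractions from $G$ into $C(\bo\times\bo\times\Delta)$ that
converge pointwise to an operator $P$. Since the $r_S$ are
orthonormal, $PT$ fixes each function $u(a)v(b)z_S$, so it is the
identity.$\qed$

\medskip

Proof of Theorem~\ref{absorption}: Let $A=C((\bo)^n\times\Delta)$
and $B=C((\bo)^n\times M)$. By Proposition~\ref{riesz}, $A$ is
complemented in $C((\bo)^n)$, hence in $B$. By Milutin's theorem,
$B$ is complemented in $A$. The space $C(\Delta)$ is isomorphic to
its $c_0$-sum, and therefore so is $A$. Pe\l czy\'{n}ski's
decomposition method gives that $B$ is isomorphic to $A$. This holds
for every $M$, in particular for a singleton.$\qed$

\section{Remarks}

\begin{rem}
In Theorem~\ref{main} one cannot replace complemented subspaces by
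subspaces or by quotients. Every $(\bo)^m$ is separable, so
$C((\bo)^m)$ embeds isometrically into $C(\bo)$. It is also a
quotient of $C([0,1]^\mathfrak{c})$, which is complemented in
$C(\bo\times\bo)$ by \cite{PRS}.
\end{rem}

\begin{rem}
The factor $2^\kappa$ can be replaced by any compact space $M$ such
that $C(M)$ is complemented in some $C(2^\kappa)$. This includes
Tychonoff cubes and compact groups \cite{Pelczynski68}. For example,
$C(\bo\times\bo)$ is not complemented in
$C(\bo\times[0,1]^\mathfrak{c})$. Also, the separable compact space
$X=(\bo)^\omega$ is a counterexample to the version of
Problem~\ref{problem} for every finite power of $\bo$ at once.
\end{rem}

\begin{rem}
In the results of \cite{Aviles} on linearly ordered spaces, one of
the $n+1$ families is only required to be infinite.
Theorem~\ref{absorption} shows that there is no such improvement
here. For $n\geq 2$, Theorem~\ref{main} becomes false if $X_0$ is
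allowed to be a convergent sequence.
\end{rem}

\begin{rem}
Theorem~\ref{main} remains true if, for some or all $i$, we assume
that $C(X_i)$ contains a copy of $\ell_\infty$ instead of assuming
that $X_i$ is an $F$-space. Such a copy is complemented, so $X_i$
can be replaced by $\bo$. We do not know whether, for $n\geq 2$, it
is enough that every $C(X_i)$ be an infinite-dimensional
Grothendieck space. The only step that uses more than this is
Proposition~\ref{baire}.
\end{rem}

\end{document}
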